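\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem,natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\id}{\mathds{1}}
\newcommand{\bd}{\bar\theta}
\newcommand{\oF}{\overline F}
\newcommand{\oG}{\overline G}
\newcommand{\st}{\le_{\rm st}}
\newcommand{\eps}{\varepsilon}

\title{Necessary and sufficient tail conditions for stochastic dominance in risk aggregation}
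\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the right tails of all distributions for which every weighted average of independent copies is stochastically larger than a single copy. Subadditivity of $s\mapsto\p(X>1/s)$ is known to be sufficient for non-negative risks. We prove that it is also necessary for the excess over any threshold $u$, up to a relative error of order $\p(X>u)$ that is uniform in the number of risks and in the weights. This order is optimal, and no condition involving a bounded number of values of the distribution function can be exactly equivalent to the dominance. We also characterize the tails that are compatible with dominance for one fixed weight vector, with stochastically increasing sample means, and with dominance in majorization order. No regularity of the distribution is assumed. In particular, an infinite mean is not enough: a single instance of the dominance forces a tail at least as heavy as the Cauchy tail.
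\end{abstract}

\section{Introduction}

Models without a finite mean are fitted to catastrophic, operational and cyber losses (see the survey of \cite{CW25}), and they can reverse the usual effect of pooling. Let $X_1,X_2,\dots$ be iid copies of a random variable $X\sim F$, and write $\oF=1-F$. For many such models,
\begin{equation}\label{SD}
X\st\theta_1X_1+\dots+\theta_nX_n\quad\text{for all $n$ and all positive weights with sum $1$,}\tag{SD}
\end{equation}
where $\st$ is the usual stochastic order. Diversification then cannot help any agent who prefers smaller losses. Equivalently, Value-at-Risk is superadditive for all weights and at all levels (\cite{CLW26}).

Property \eqref{SD} was obtained for one-sided stable laws by \cite{I05} and for super-Pareto laws by \cite{CEW25}. \cite{CS24} proved it for the class $\cH$ of distributions with essential infimum $0$ for which $-\log F(1/s)$ is subadditive in $s>0$. \cite{ALO25} showed that subadditivity of $\oF(1/s)$ suffices for non-negative risks, and \cite{M25} treated convex transforms of Cauchy variables. \cite{CHSZ25} showed that concavity of $\oF(1/s)$ gives the stronger comparison of weighted averages in majorization order.

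Much less is known in the opposite direction. A non-constant $X$ satisfying \eqref{SD} has infinite mean (\cite{CEW25}) and cannot be discrete (\cite{M26}). Conditions on the L\'evy measure are necessary if the dominance is required of a L\'evy process at all times (\cite{CHSZ25} and \cite{LM26}). \cite{CS24} asked how far their sufficient condition is from a necessary one, why the distribution of $1/X$ should matter, and which distributions allow the comparison in majorization order.

This paper settles these questions for the right tail. Theorem \ref{thm:main} states that every $X$ satisfying \eqref{SD} obeys
\[
\sum_{i=1}^n\oF\Big(u+\frac{x}{\theta_i}\Big)\ge\big(1-320\,\oF(u)\big)\,\oF(u+x)
\]
for all thresholds $u$, all $x>0$, all $n$ and all weights. Without the factor $1-320\oF(u)$, this is exactly the sufficient condition of \cite{ALO25} for the excess $(X-u)_+$. It follows that every distribution satisfying \eqref{SD} has asymptotically the tail of a member of $\cH$. The order of the error cannot be improved (Example \ref{ex:sharp}). Nor can the error be removed by passing to some other inequality between a bounded number of values of $F$ (Theorem \ref{thm:nofinite}).

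Theorem \ref{thm:tails} then gives a complete classification. Up to asymptotic equivalence, the tails that occur under \eqref{SD}, under stochastically increasing sample means, and under dominance in majorization order are exactly those for which $\oF(1/s)$ is subadditive, anti-star-shaped, and concave, respectively. The theorem also covers each fixed weight vector. Even this weakest form of the dominance forces $\liminf_{x\to\infty}x\oF(x)>0$.

The difficulty lies in the uniformity. For a fixed number of summands and a regular tail, the principle of a single big jump turns \eqref{SD} into approximate subadditivity. That principle fails as $n$ grows, and the errors made at successive scales could accumulate. Moreover, we assume no regularity, so $\oF$ may drop steeply. We show that the errors are bounded by increments of a truncated mean, which telescope over the scales, and we deal with steep drops by splitting the portfolio at a random point.

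Section \ref{sec:obs} collects preliminary facts. Sections \ref{sec:main} and \ref{sec:other} contain the results, Section \ref{sec:comp} relates them to the literature, and Section \ref{sec:con} concludes. Two proofs are placed in the appendices.

\subsection{Notation, conventions and definitions}

Random variables are real-valued and may be negative unless stated otherwise. We write $X\st Y$ if $\p(X>x)\le\p(Y>x)$ for all $x\in\R$. Let $\Delta_n^+$ be the set of vectors $\bd=(\theta_1,\dots,\theta_n)$ with positive entries that sum to $1$. We write $x\wedge y=\min\{x,y\}$ and $x_+=\max\{x,0\}$. A function $\gamma$ on $(0,\infty)$ is \emph{subadditive} if $\gamma(a+b)\le\gamma(a)+\gamma(b)$ for all $a,b>0$, and \emph{anti-star-shaped} if $\gamma(s)/s$ is non-increasing.

Besides \eqref{SD}, we consider three properties of $X$, or of its distribution. The first concerns one fixed $\bd\in\Delta_n^+$ with $n\ge2$:
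\begin{align}
X&\st\theta_1X_1+\dots+\theta_nX_n;\label{D}\tag{D$_{\bd}$}\\
\frac1n\sum_{i=1}^nX_i&\st\frac1{n+1}\sum_{i=1}^{n+1}X_i\quad\text{for all }n\ge1;\label{SM}\tag{SM}\\
\sum_{i=1}^n\eta_iX_i&\st\sum_{i=1}^n\theta_iX_i\quad\text{for all $n$ and all $\bd,\bar\eta\in[0,\infty)^n$ with }\bd\preceq\bar\eta.\label{MO}\tag{MO}
\end{align}
Here $\bd\preceq\bar\eta$ is the majorization order: the two vectors have equal sums, and for each $k$ the $k$ largest entries of $\bd$ sum to at most the $k$ largest entries of $\bar\eta$. Property \eqref{MO} implies \eqref{SD} and \eqref{SM}, and each of these implies \eqref{D} for $\bd=(1/2,1/2)$.

\section{Some observations on the dominance}\label{sec:obs}

The following facts are known (\cite{CEW25}, \cite{CS24} and \cite{M25}). We include the short proofs.

\begin{proposition}\label{prop:basic}
\begin{enumerate}[label=(\roman*)]
\item If $X$ satisfies \eqref{D}, then so does $(X-u)_+$ for every $u\in\R$.
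\item If $X$ satisfies \eqref{D} and is not constant, then $\oF(x)>0$ for all $x$.
\item Property \eqref{SD} follows from its case $n=2$, and it is preserved under independent sums.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) holds because $x\mapsto(x-u)_+$ is non-decreasing and convex. For (ii), suppose that $X$ is bounded above, and choose $u$ such that $Y=(X-u)_+$ is not constant. Then $Y$ and $\sum_i\theta_iY_i$ are bounded, are stochastically ordered and have the same mean. They therefore have the same distribution, which is impossible since their variances differ. Part (iii) follows by induction from the fact that $\st$ is preserved under convolution.
\end{proof}

For a non-negative random variable $Y$ with iid copies $Y_1,Y_2,\dots$ and for $s>0$, put
\begin{equation}\label{eq:notation}
p=\p(Y>0),\quad g(s)=\p(sY>1),\quad \mu(s)=\E\big[sY\id_{\{sY\le1\}}\big],\quad \psi(s)=\E[sY\wedge1].
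\end{equation}
The functions $g$ and $\psi$ are non-decreasing, and $\psi(s)\to0$ as $s\downarrow0$. Moreover,
\begin{equation}\label{eq:telescope}
\mu(s)\le\psi(s)\le p\qquad\text{and}\qquad\psi(s)-\psi(\lambda s)\ge(1-\lambda)\mu(s)\quad\text{for }\lambda\in(0,1).
\end{equation}
By Proposition \ref{prop:basic} (iii), $Y$ satisfies \eqref{SD} if and only if, for all $a,b>0$,
\begin{equation}\label{eq:two}
g(a+b)\le\p(aY_1+bY_2>1).
\end{equation}
Let $s=a+b$. On the event $\{aY_1+bY_2>1\}$, at least one of $sY_1$ and $sY_2$ exceeds $1$. Separating the three possible cases, as in \cite{CHSZ25}, gives
\begin{equation}\label{eq:identity}
\p(aY_1+bY_2>1)=g(s)^2+\E\Big[\Big(g\Big(\frac a{1-bY}\Big)+g\Big(\frac b{1-aY}\Big)\Big)\id_{\{sY\le1\}}\Big].
\end{equation}
Part (i) of the next lemma is due to \cite{ALO25}.

\begin{lemma}\label{lem:two}
Let $a,b>0$ and $s=a+b$.
\begin{enumerate}[label=(\roman*)]
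\item If $g(s)\le g(a)+g(b)$, then \eqref{eq:two} holds.
\item If \eqref{eq:two} holds and $p<1/2$, then, with $\kappa=(1-p)/(1-2p)$,
\begin{equation}\label{eq:crude}
g(s)\le\kappa\big(g(a)+g(b)\big)
\end{equation}
and
\begin{equation}\label{eq:fine}
g(s)\le g(a)+g(b)+\frac{R(a,b)}{1-p},
\end{equation}
where
\[
R(a,b)=\E\Big[\Big(g\big(s\wedge(a+s^2Y)\big)-g(a)+g\big(s\wedge(b+s^2Y)\big)-g(b)\Big)\id_{\{0<sY\le1\}}\Big].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The right-hand side of \eqref{eq:identity} is at least $g(s)^2+(1-g(s))(g(a)+g(b))$, which gives (i).

If $sY\le1$, then $(a+bsY)(1-bY)=a+b^2Y(1-sY)\ge a$. Hence
\[
\frac a{1-bY}\le a+bsY\le s\wedge(a+s^2Y),
\]
and the same holds with $a$ and $b$ interchanged. Now \eqref{eq:two} and \eqref{eq:identity} give
\[
(1-g(s))\big(g(s)-g(a)-g(b)\big)\le R(a,b).
\]
As $R(a,b)\ge0$ and $g(s)\le p$, this proves \eqref{eq:fine}. Next, treat the events $\{Y=0\}$ and $\{0<sY\le1\}$ in \eqref{eq:identity} separately to get
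\[
g(s)\le g(s)^2+(1-p)\big(g(a)+g(b)\big)+2(p-g(s))g(s).
\]
This implies \eqref{eq:crude}.
\end{proof}

\section{Subadditive tails and stochastic dominance}\label{sec:main}

\subsection{Main result}

Iterating \eqref{eq:crude} over $n$ weights produces a factor that is unbounded in $n$. Our main result shows that the true loss is $1+O(p)$ for all $n$.

\begin{theorem}\label{thm:main}
Let $X\sim F$ satisfy \eqref{SD}. For all $u\in\R$, $x>0$, $n\ge1$ and $\bd\in\Delta_n^+$,
\begin{equation}\label{eq:main}
\sum_{i=1}^n\oF\Big(u+\frac x{\theta_i}\Big)\ge\big(1-320\,\oF(u)\big)\,\oF(u+x).
\end{equation}
\end{theorem}

\begin{proof}
Let $Y=(X-u)_+$ and use the notation \eqref{eq:notation}, so that $p=\oF(u)$ and $g(s)=\oF(u+1/s)$. We may assume $p<1/320$, and then $\kappa^3/(1-p)\le1.04$. Since $Y$ satisfies \eqref{SD}, Lemma \ref{lem:two} (ii) applies to all $a,b>0$. In particular, by \eqref{eq:crude},
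\begin{equation}\label{eq:five}
g(5t)\le\kappa\big(g(4t)+g(t)\big)\le5\kappa^3g(t),\qquad t>0.
\end{equation}
Put $K=1/(1-320p)$ and
\[
w(t,s)=1+K\Big(60\psi(s)+260p-208p\,\frac ts\Big),\qquad0<t\le s.
\]
Then $1\le w\le1+320pK=K$. We prove by induction on $n$ that, for all $s_1,\dots,s_n>0$ with sum $s$,
\begin{equation}\label{eq:claim}
g(s)\le\sum_{i=1}^nw(s_i,s)\,g(s_i).
\end{equation}
The theorem follows by taking $s_i=\theta_i/x$ and using $w\le K$.

The case $n=1$ is trivial. Let $n\ge2$, assume \eqref{eq:claim} for fewer than $n$ terms, and order the terms so that $s_1\ge\dots\ge s_n$. Write
\[
a_j=s_1+\dots+s_j,\qquad b_j=s-a_j,\qquad S_0=\sum_{i=1}^ng(s_i),\qquad S_1=\sum_{i=1}^n\frac{s_i}s\,g(s_i),
\]
with $a_0=0$. Let $m$ be the first index with $a_m\ge s/5$, and let $\sigma=s_m$.

\emph{Step 1: a split with a small error.} Let $U$ be uniform on $(s/5,2s/5)$ and independent of $Y$, and let $J$ be the first index with $a_J\ge U$. Since $a_{n-1}\ge s/2$, we have $m\le J\le n-1$. Thus $s_J\le\sigma$, and
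\[
U\le a_J\le U+\sigma,\qquad s-U-\sigma\le b_J\le s-U.
\]
Define $\tilde g(t)=g(s\wedge t)$ for $t>0$ and $\tilde g(t)=0$ for $t\le0$. For $h\ge0$,
\begin{align*}
\tilde g(a_J+h)-\tilde g(a_J)&\le\tilde g(U+\sigma+h)-\tilde g(U),\\
\tilde g(b_J+h)-\tilde g(b_J)&\le\tilde g(s-U+h)-\tilde g(s-U-\sigma).
\end{align*}
The function $\tilde g$ increases from $0$ to $g(s)$, so $\int_\R(\tilde g(t+\sigma+h)-\tilde g(t))\,\mathrm dt=(\sigma+h)g(s)$. As $U$ has density $5/s$, each right-hand side above has mean at most $5(\sigma+h)g(s)/s$. Take $h=s^2Y$ and integrate over the event $\{0<sY\le1\}$, which has probability at most $p$. This gives
\[
\E[R(a_J,b_J)]\le10\,g(s)\Big(\mu(s)+\frac{p\sigma}s\Big).
\]
By \eqref{eq:fine}, some value $j$ taken by $J$ therefore satisfies
\begin{equation}\label{eq:split}
g(s)\le g(a_j)+g(b_j)+\frac{10}{1-p}\,g(s)\Big(\mu(s)+\frac{p\sigma}s\Big).
\end{equation}
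For this $j$ we have $b_j\le4s/5$. If $j\ge2$, then $s_j\le a_{j-1}<2s/5$, so also $a_j\le4s/5$.

\emph{Step 2: the gain from the two blocks.} If $s_i\le t\le4s/5$, then \eqref{eq:telescope} and $1/t-1/s\ge1/(4s)$ give
\[
w(s_i,s)-w(s_i,t)\ge K\Big(12\mu(s)+52p\,\frac{s_i}s\Big).
\]
In addition, $w(s_1,s)-1\ge K(60\psi(s)+52p)\ge K(12\mu(s)+52ps_1/s)$. Apply the induction hypothesis to the block $s_{j+1},\dots,s_n$, and to the block $s_1,\dots,s_j$ if $j\ge2$. If $j=1$, use $g(a_1)=g(s_1)$ instead. In both cases,
\begin{equation}\label{eq:gain}
g(a_j)+g(b_j)\le\sum_{i=1}^nw(s_i,s)g(s_i)-K\big(12\mu(s)S_0+52pS_1\big).
\end{equation}

\emph{Step 3: the gain covers the error.} By \eqref{eq:crude} and \eqref{eq:gain}, $g(s)\le\kappa KS_0$. By \eqref{eq:five}, the induction hypothesis for $s_1,\dots,s_m$, and the fact that $s_i\ge\sigma$ for $i\le m$,
\[
\frac\sigma s\,g(s)\le5\kappa^3\,\frac\sigma s\,g(a_m)\le5\kappa^3K\sum_{i=1}^m\frac\sigma s\,g(s_i)\le5\kappa^3KS_1.
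\]
Hence the last term in \eqref{eq:split} is at most
\[
\frac{\kappa^3K}{1-p}\big(10\mu(s)S_0+50pS_1\big)\le K\big(12\mu(s)S_0+52pS_1\big).
\]
Combining this with \eqref{eq:split} and \eqref{eq:gain} proves \eqref{eq:claim}.
\end{proof}

If \eqref{eq:main} holds for some $u$ with the factor $1-320\oF(u)$ replaced by $1$, then $(X-u)_+$ satisfies \eqref{SD} by Lemma \ref{lem:two} (i). This factor is thus the whole gap between the necessary and the sufficient condition. We have not optimized the constant, but the order of the error is correct.

\begin{example}[Sharpness]\label{ex:sharp}
Let $q\in(0,1)$, and let $V_1,V_2$ be iid and non-negative with $\p(V_1>x)=q(1\wedge x^{-1})$ for $x>0$. They satisfy \eqref{SD} by Lemma \ref{lem:two} (i), and hence so does $X=V_1+V_2$. Direct integration gives $\oF(0)=2q-q^2$ and
\[
\oF(x)=\frac{2q}x\Big(1+\frac{q\log(x-1)}x\Big),\qquad x\ge2.
\]
Take $u=0$, $x=4$ and equal weights. As $n\to\infty$,
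\[
\frac{n\oF(4n)}{\oF(4)}\to\frac1{1+(q\log3)/4}\le1-\frac{\oF(0)}{10}.
\]
So the constant $320$ cannot be replaced by one below $1/10$, however small $\oF(u)$ is.
\end{example}

\subsection{Consequences for the class $\cH$}

For a distribution $F$, define the \emph{subadditive envelope}
\[
\gamma_F(s)=\inf\Big\{\sum_{i=1}^n\oF\Big(\frac1{\theta_is}\Big):n\ge1,\ \bd\in\Delta_n^+\Big\},\qquad s>0.
\]
It is non-decreasing and subadditive, and $\gamma_F(s)\le\oF(1/s)\to0$ as $s\downarrow0$. It is continuous because $0\le\gamma_F(s+h)-\gamma_F(s)\le\gamma_F(h)$. Therefore $G(x)=\exp(-\gamma_F(1/x))$, $x>0$, defines a distribution $G\in\cH$.

Recall that $X_1',\dots,X_n'$ are \emph{negatively lower orthant dependent} (NLOD) if $\p(X_1'\le x_1,\dots,X_n'\le x_n)\le\prod_i\p(X_i'\le x_i)$ for all $x_1,\dots,x_n$.

\begin{corollary}\label{cor:H}
Let $X\sim F$ be non-constant and satisfy \eqref{SD}, and let $G\in\cH$ be as above.
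\begin{enumerate}[label=(\roman*)]
\item For all $x>0$ and $u\ge0$,
\[
\big(1-321\,\oF(u)\big)\oF(x+u)\le\oG(x)\le\oF(x).
\]
In particular, if $\oF(x+1)/\oF(x)\to1$, then $\oG(x)/\oF(x)\to1$ as $x\to\infty$.
\item The limit of $x\oF(x)$ as $x\to\infty$ exists and lies in $(0,\infty]$.
\item If $X\ge0$, then every weighted average of NLOD random variables with marginals $F$ dominates $G$ in stochastic order.
\end{enumerate}
\end{corollary}

\begin{proof}
For $u\ge0$, Theorem \ref{thm:main} and $\oF(u+x/\theta_i)\le\oF(x/\theta_i)$ give
\begin{equation}\label{eq:sandwich}
\big(1-320\,\oF(u)\big)\oF(x+u)\le\gamma_F(1/x)\le\oF(x).
\end{equation}
The first claim in (i) follows from $v(1-v)\le1-e^{-v}\le v$ for $v\ge0$. For the second, let $x\to\infty$ and then $u\to\infty$.

By \eqref{eq:sandwich} and Proposition \ref{prop:basic} (ii), $\gamma_F>0$. Subadditivity gives $\gamma_F(t)\le\lceil t/s\rceil\gamma_F(s)$. Hence $\gamma_F(s)/s\to\sup_{t>0}\gamma_F(t)/t\in(0,\infty]$ as $s\downarrow0$, and (ii) follows from \eqref{eq:sandwich} in the same way.

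For (iii), we use the argument of \citet[Theorem 1]{CS24}:
\[
\p\Big(\sum_{i=1}^n\theta_iX_i'\le x\Big)\le\prod_{i=1}^nF(x/\theta_i)\le\exp\Big(-\sum_{i=1}^n\oF(x/\theta_i)\Big)\le G(x).\qedhere
\]
\end{proof}

By (i) and (iii), \eqref{SD} for independent risks implies the same dominance for all NLOD risks, up to an error that vanishes in the tail and does not depend on the portfolio.

\begin{remark}[The role of $1/X$]
For $X\ge0$, the quantity $\oF(1/s)=\p(sX>1)$ is the probability that an exposure of size $s$ exhausts one unit of capital. When such events are rare, their probabilities approximately add over independent exposures. Splitting an exposure is then harmful precisely when this probability is subadditive in $s$. Theorem \ref{thm:main} shows that no other mechanism can produce \eqref{SD} in the tail.
\end{remark}

\subsection{No exact condition with a bounded number of points}

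Subadditivity of $\oF(1/s)$ or of $-\log F(1/s)$, like the super-Cauchy property, is a family of inequalities each of which involves three values of $F$. One might hope that a better family of this kind is exactly equivalent to \eqref{SD}. The next result, proved in Appendix \ref{app:nofinite}, rules this out.

\begin{theorem}\label{thm:nofinite}
For every $k\ge1$ there is a distribution $F$ on $[0,\infty)$ with the following properties. It does not satisfy \eqref{SD}. Yet for any $x_1,\dots,x_k\in\R$, some distribution satisfying \eqref{SD} agrees with $F$ at $x_1,\dots,x_k$ and everywhere outside $(1/2,1)$.
\end{theorem}

This $F$ meets every necessary condition for \eqref{SD} that involves at most $k$ values of the distribution function. Hence no family of such conditions is sufficient.

\section{Fixed weights, sample means and majorization}\label{sec:other}

\subsection{The classification of tails}

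\begin{definition}
Let $T_1$ and $T_2$ be positive non-increasing functions on $(0,\infty)$. We write $T_1\approx T_2$ if, for every $\eps>0$ and all large $x$,
\[
T_1((1+\eps)x)\le(1+\eps)T_2(x)\quad\text{and}\quad T_2((1+\eps)x)\le(1+\eps)T_1(x).
\]
A \emph{profile} is a non-decreasing function $\gamma:(0,\infty)\to(0,1]$ with $\gamma(0+)=0$.
\end{definition}

The relation $\approx$ is an equivalence relation. It is ordinary tail equivalence $T_1(x)/T_2(x)\to1$, written $T_1\sim T_2$, modified to allow a jump to be displaced by a vanishing relative amount. The two relations coincide if $xT_2(x)$ is non-decreasing, or if $T_2$ is regularly varying.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|}
\hline
Property & Shape of the profile $\gamma$\\
\hline
\eqref{D}, dominance for the fixed weights $\bd$ & $\gamma(s)\le\sum_i\gamma(\theta_is)$ for all $s>0$\\
\eqref{SD}, dominance for all weights & subadditive\\
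\eqref{SM}, increasing sample means & anti-star-shaped\\
\eqref{MO}, dominance in majorization order & concave\\
\hline
\end{tabular}
\caption{The four properties and their tails}\label{tab}
\end{table}

\begin{theorem}\label{thm:tails}
Let $F$ be a distribution with $\oF(x)>0$ for all $x$. For each row of Table \ref{tab}, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Some non-degenerate distribution $G$ with the given property satisfies $\oG\approx\oF$.
\item Some profile $\gamma$ of the given shape satisfies $\gamma(1/\cdot)\approx\oF$.
\end{enumerate}
In (a), $G$ can be chosen on $[0,\infty)$. For \eqref{SM} and \eqref{MO}, the relation $\approx$ can be replaced by $\sim$ in both statements.
\end{theorem}

The proof needs a counterpart of Theorem \ref{thm:main} for fixed weights. The \emph{iterates} of $\bd$ are the vectors obtained from $(1)$ by finitely many steps, each of which replaces one entry $\tau$ by the entries $\tau\theta_1,\dots,\tau\theta_n$.

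\begin{proposition}\label{prop:fixed}
Let $X\sim F$ be non-constant and satisfy \eqref{D}.
\begin{enumerate}[label=(\roman*)]
\item The ratio $\oF(x/2)/\oF(x)$ is bounded on $(0,\infty)$.
\item For every $\eps>0$ there is $x_0$ such that, for all $x\ge x_0$ and all iterates $\bar\tau$ of $\bd$,
\[
\oF((1+\eps)x)\le(1+\eps)\sum_i\oF(x/\tau_i).
\]
\item $\liminf_{x\to\infty}x\oF(x)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\lambda=\max_i\theta_i<1$. Choose $u\ge0$ with $\oF(u)\le1/(2n^2)$, and use the notation \eqref{eq:notation} for $Y=(X-u)_+$, which satisfies \eqref{D}.

(i) Suppose that $\sum_i\theta_isY_i>1$ and that no single term exceeds $1$. Then $sY_i>1$ and $Y_j>0$ for some $i\ne j$. Hence $g(s)\le ng(\lambda s)+n^2pg(s)$, so that $g(s)\le2ng(\lambda s)$. By iteration, for each $c\ge1$ there is a constant $C_c$ with
\[
g(cs)\le C_cg(s)\quad\text{for all }s>0.
\]
For $x>4u$ this gives $\oF(x/2)\le g(4/x)\le C_4g(1/x)\le C_4\oF(x)$. On $(0,4u]$ the ratio is bounded by Proposition \ref{prop:basic} (ii).

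(ii) Let $\eps\in(0,1)$, $f(t)=1\wedge((t-1)_+/\eps)$ and $M(s)=\E[f(sY)]$. Then $g(s/(1+\eps))\le M(s)\le g(s)$. For $t_1,\dots,t_n\ge0$,
\[
f\Big(\sum_it_i\Big)\le\sum_if(t_i)+\frac1\eps\sum_{i\ne j}\id_{\{t_i>1/n\}}\,t_j\id_{\{t_j\le2\}}.
\]
Indeed, this is clear if the largest $t_i$ is at most $1/n$ or exceeds $2$. Otherwise it follows from the Lipschitz bound for $f$ at the largest $t_i$. Take $t_i=\theta_isY_i$. Then
\[
\E\big[t_j\id_{\{t_j\le2\}}\big]=2\mu(\theta_js/2),\qquad
\p(t_i>1/n)=g(n\theta_is)\le C_{2n}g(\theta_is/2)\le C_{2n}M(\theta_is).
\]
Since $f$ is non-decreasing, \eqref{D} and independence yield
\begin{equation}\label{eq:onestep}
M(s)\le(1+e(s))\sum_iM(\theta_is),\qquad e(s)=\frac{2C_{2n}}\eps\sum_j\mu(\theta_js/2).
\end{equation}
Consider any sequence with $s_0=s$ and $0<s_{k+1}\le\lambda s_k$. By \eqref{eq:telescope}, the sums telescope:
\[
\sum_ke(s_k)\le\frac{2nC_{2n}}{\eps(1-\lambda)}\,\psi(s)=:\rho(s).
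\]
Apply \eqref{eq:onestep} at each step in the construction of $\bar\tau$. Each final entry collects the factors $1+e(s_k)$ of its ancestors, so
\[
M(s)\le\exp(\rho(s))\sum_iM(\tau_is).
\]
The function $\rho$ does not depend on $\bar\tau$, and $\rho(0+)=0$. With $s=1/x$ and $x$ large, we obtain
\[
\oF((1+2\eps)x)\le\oF(u+(1+\eps)x)\le M(s)\le(1+\eps)\sum_i\oF(x/\tau_i).
\]
As $\eps$ is arbitrary, (ii) follows.

(iii) Take $x_0$ from (ii) with $\eps=1$, and let $y\ge x_0$. Starting from $(1)$, split entries larger than $x_0/y$ until none is left. Every entry of the resulting iterate exceeds $(x_0/y)\min_i\theta_i$, so there are at most $y/(x_0\min_i\theta_i)$ entries. By (ii),
\[
0<\oF(2x_0)\le\frac{2y\oF(y)}{x_0\min_i\theta_i}.\qedhere
\]
\end{proof}

We also use the following standard form of the single big jump principle. A proof is given in Appendix \ref{app:jump}.

\begin{lemma}\label{lem:jump}
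Suppose that $\oF>0$ and that $\oF(x/2)/\oF(x)$ is bounded on $(0,\infty)$. Fix $a_1,\dots,a_n>0$ and $\delta\in(0,1)$. For all large $x$,
\[
(1-\delta)\sum_{i=1}^n\oF\Big(\frac{(1+\delta)x}{a_i}\Big)\le\p\Big(\sum_{i=1}^na_iX_i>x\Big)\le(1+\delta)\sum_{i=1}^n\oF\Big(\frac{(1-\delta)x}{a_i}\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:tails}]
To prove that (a) implies (b), we may assume that $F$ itself has the property, because $\approx$ is transitive.

\emph{Necessity for \eqref{D}.} Let $\gamma(s)=\inf_{\bar\tau}\sum_i\oF(1/(\tau_is))$, the infimum being over all iterates of $\bd$. Then $\gamma$ is non-decreasing and $\gamma(1/x)\le\oF(x)$. Proposition \ref{prop:fixed} (ii) shows that $\gamma$ is a profile with $\gamma(1/\cdot)\approx\oF$. If $\bar\tau^1,\dots,\bar\tau^n$ are iterates, then so is $(\theta_1\bar\tau^1,\dots,\theta_n\bar\tau^n)$. Hence $\gamma(s)\le\sum_i\gamma(\theta_is)$.

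\emph{Necessity for \eqref{SD}.} Take $\gamma=\gamma_F$ and use \eqref{eq:sandwich} with $u=\eps x$.

\emph{Necessity for \eqref{SM}.} Proposition \ref{prop:fixed} applies with $\bd=(1/2,1/2)$. Fix $\eps>0$ and consider the inequality
\begin{equation}\label{eq:ratio}
\oF((1+\eps)x)\le(1+\eps)\,r\,\oF(rx).
\end{equation}
By Proposition \ref{prop:fixed} (ii), it holds for large $x$ simultaneously for all $r=2^k$, $k\ge0$.

It also holds for large $x$ for each fixed rational $r=n/m\ge1$. To see this, compare the sample means of sizes $m$ and $n$. By \eqref{SM} and Lemma \ref{lem:jump}, for large $z$,
\[
(1-\delta)m\oF((1+\delta)mz)\le(1+\delta)n\oF((1-\delta)nz).
\]
Now take $x=(1-\delta)mz$, with $\delta$ defined by $(1+\delta)/(1-\delta)=1+\eps$.

Choose a finite set $Q$ of rationals in $[1,2)$ such that $Q'=\{2^kr:k\ge0,\ r\in Q\}$ meets $[t,(1+\eps)t]$ for every $t\ge1$. Two applications of \eqref{eq:ratio} show that, for large $x$,
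\[
\oF((1+\eps)^2x)\le(1+\eps)^2r\oF(rx)\quad\text{for all }r\in Q'.
\]
Given $y\ge z=(1+\eps)^2x$, pick $r\in Q'\cap[y/x,(1+\eps)y/x]$. We conclude that
\[
z\oF(z)\le(1+\eps)^5y\oF(y)\quad\text{for all large $z$ and all }y\ge z.
\]
Therefore
\begin{equation}\label{eq:star}
\gamma(s)=\inf_{r\ge1}r\oF(r/s)=s\inf_{y\ge1/s}y\oF(y)
\end{equation}
satisfies $\gamma(1/\cdot)\sim\oF$. The first expression shows that $\gamma$ is non-decreasing, and the second that it is anti-star-shaped.

\emph{Necessity for \eqref{MO}.} Since \eqref{MO} implies \eqref{SM}, the profile $\gamma$ in \eqref{eq:star} satisfies $\gamma(1/\cdot)\sim\oF$. As $\gamma$ is non-decreasing and anti-star-shaped, $\log\gamma(s)$ is a $1$-Lipschitz function of $\log s$. Letting $\delta\downarrow0$ in Lemma \ref{lem:jump} thus gives
\[
\p(aX_1+bX_2>x)\sim\gamma(a/x)+\gamma(b/x),\qquad a,b>0.
\]
Comparing the weights $(a,b)$ and $((a+b)/2,(a+b)/2)$ by \eqref{MO}, we get
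\begin{equation}\label{eq:mid}
\limsup_{s\downarrow0}\frac{\gamma(as)+\gamma(bs)}{2\gamma((a+b)s/2)}\le1.
\end{equation}

Let $\hat\gamma\le1$ be the least concave majorant of $\gamma$. Being concave and positive on $(0,\infty)$, it is non-decreasing. It remains to show that $\hat\gamma(s)/\gamma(s)\to1$ as $s\downarrow0$.

Let $s_k\downarrow0$ and $\gamma_k(t)=\gamma(s_kt)/\gamma(s_k)$. By the Arzel\`a--Ascoli theorem, we may pass to a subsequence along which $\gamma_k\to\varphi$ locally uniformly on $(0,\infty)$. The limit is positive and continuous, $\varphi(1)=1$, and $\varphi$ is concave by \eqref{eq:mid}. So $\varphi(t)\le\ell(t)=1-c+ct$ for all $t>0$ and some $c\in[0,1]$.

Fix $\delta\in(0,1)$. For large $k$ we have $\gamma_k\le\ell+\delta$ on $[\delta,1/\delta]$. Outside this interval,
\begin{align*}
\gamma_k(t)&\le\gamma_k(\delta)\le\ell(t)+2\delta&&\text{for }t<\delta,\\
\gamma_k(t)&\le\delta t\,\gamma_k(1/\delta)\le\ell(t)+2\delta t&&\text{for }t>1/\delta.
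\end{align*}
Thus the affine function $\ell(t)+2\delta(1+t)$ majorizes $\gamma_k$ on all of $(0,\infty)$. Evaluating it at $t=1$ gives $\gamma(s_k)\le\hat\gamma(s_k)\le(1+4\delta)\gamma(s_k)$. Since $\delta$ and the original sequence were arbitrary, the claim follows.

\emph{Sufficiency for \eqref{D} and \eqref{SD}.} Replacing $\gamma$ by its left-continuous version preserves (b). Then $G(x)=\exp(-\gamma(1/x))$, $x>0$, defines a distribution on $[0,\infty)$ with $\oG\sim\gamma(1/\cdot)$. For iid $Z_i\sim G$ and $x>0$,
\[
\p\Big(\sum_i\theta_iZ_i\le x\Big)\le\prod_iG(x/\theta_i)=\exp\Big(-\sum_i\gamma(\theta_i/x)\Big)\le G(x).
\]
If $\gamma$ is subadditive, this holds for all weights.

\emph{Sufficiency for \eqref{SM} and \eqref{MO}.} We use compound Poisson laws, as in \cite{CHSZ25} and \cite{LM26}. In both cases $\gamma$ is anti-star-shaped, hence continuous. Put $\gamma(0)=0$. Let $G$ be the compound Poisson distribution whose L\'evy measure lives on $(0,\infty)$ and has tail $\gamma(1/x)$. For iid $Z_i\sim G$ and $a_i\ge0$, the sum $\sum_ia_iZ_i$ is compound Poisson with L\'evy tail $N(x)=\sum_i\gamma(a_i/x)$.

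Such a law is stochastically increasing in $N$. Indeed, it is the law of $\sum_j\sup\{x>0:N(x)>\Gamma_j\}$, where the $\Gamma_j$ are the points of a unit-rate Poisson process on $(0,\infty)$ and $\sup\emptyset=0$. If $\gamma$ is anti-star-shaped, then $n\gamma(1/(nx))$ is non-decreasing in $n$, which gives \eqref{SM}. If $\gamma$ is concave, then $\sum_i\gamma(a_i/x)$ is Schur-concave in $(a_1,\dots,a_n)$, which gives \eqref{MO}.

Finally, $x\gamma(1/x)$ is non-decreasing, so the jump distribution is long-tailed and of dominated variation. Such distributions are subexponential, and a compound Poisson law with subexponential jumps is tail equivalent to its L\'evy measure \citep[Section 1.4 and Appendix A3]{EKM97}. Hence $\oG\sim\gamma(1/\cdot)$. The monotonicity of $x\gamma(1/x)$ also shows that $\approx$ can be replaced by $\sim$ in these two rows.
\end{proof}

\subsection{Examples}

\begin{example}[Infinite mean is not enough]
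If $\oF(x)\sim1/(x\log x)$, then $\E[X_+]=\infty$. By Proposition \ref{prop:fixed} (iii), \eqref{D} nevertheless fails for every $n\ge2$ and every $\bd\in\Delta_n^+$, whatever the body of the distribution.
\end{example}

\begin{example}[The four classes of tails are distinct]
The St.~Petersburg tail $\oF(x)=2^{-\lfloor\log_2x\rfloor}$, $x\ge1$, satisfies condition (b) for $\bd=(1/2,1/2)$. Since $x\oF(x)$ has no limit, Corollary \ref{cor:H} (ii) shows that no distribution with an equivalent tail satisfies \eqref{SD}.

The Cantor function $\gamma$, extended by $1$ on $[1,\infty)$, is subadditive (\cite{D96}). For every $k\ge1$, the ratio $\gamma(s)/s$ grows by the factor $4/3$ between $s=2\cdot3^{-k}$ and $s=3^{1-k}$. So the tail $\gamma(1/x)$ occurs under \eqref{SD} but not under \eqref{SM}.

Finally, let $\gamma$ be piecewise linear with $\gamma(4^{-k})=2^{-k}$ and $\gamma(2\cdot4^{-k})=2^{1-k}$ for $k\ge1$, and with $\gamma=1$ on $[1/2,\infty)$. It is anti-star-shaped, but $\gamma(s/2)+\gamma(3s/2)=2.5\,\gamma(s)$ at every $s=4^{-k}$. So this tail occurs under \eqref{SM} but not under \eqref{MO}.
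\end{example}

\section{Comparison with earlier work}\label{sec:comp}

The new content of this paper is necessity. The constructions proving that (b) implies (a) in Theorem \ref{thm:tails} come from \cite{CS24}, \cite{CHSZ25} and \cite{LM26}. Anti-star-shaped profiles correspond to the completely subscalable risks of \cite{V25}, who also gives sufficient conditions for fixed weights. Pooling of St.~Petersburg games with fixed weights was studied earlier by \cite{CS06}. Inclusions among the known sufficient classes are examined by \cite{ZZSH25}.

The closest converse results are those of \cite{CHSZ25} for compound Poisson laws and of \cite{LM26} for L\'evy processes. They show that $s\mapsto\nu((1/s,\infty))$, where $\nu$ is the L\'evy measure, must be subadditive or concave if \eqref{SD} or \eqref{MO}, respectively, holds at \emph{every} time or intensity. In that setting, small times isolate a single jump. We assume the dominance for one distribution only, which need not be infinitely divisible. The single-jump approximation is then inexact, and its errors have to be controlled over infinitely many scales. Summing errors over geometric scales is familiar from nearly subadditive sequences (\cite{BE52}). There the summability is assumed, whereas here it is derived from the dominance.

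\cite{M25} obtains necessary conditions for distributions in a domain of attraction, and Proposition \ref{prop:fixed} needs no such assumption. He also shows that his super-Cauchy class and the class of \cite{ALO25} are not nested. By Theorem \ref{thm:tails}, neither class produces a right tail that is not equivalent to one in $\cH$, and the same is true of any sufficient condition for \eqref{SD} that may be found later.

\section{Conclusion}\label{sec:con}

We have shown that subadditivity of the inverted tail is necessary for \eqref{SD} up to an error of optimal order, and we have identified all right tails that occur under four forms of the dominance. These results classify tails and not whole distributions. Whether a given distribution satisfies \eqref{SD} also depends on its body, as \cite{M25} and \cite{LM26} observed, and Theorem \ref{thm:nofinite} shows that this dependence cannot be captured by a bounded number of points.

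Three questions remain. The best constant in Theorem \ref{thm:main} lies between $1/10$ and $320$, and we do not know its value. We have not classified left tails. It would also be interesting to extend Theorem \ref{thm:tails} to the comparison of two arbitrary fixed weight vectors.

\appendix

\section{Proof of Theorem \ref{thm:nofinite}}\label{app:nofinite}

We construct a distribution that barely violates \eqref{SD} and that can be repaired by moving mass upwards within any short subinterval of $(1/2,1)$.

On $[0,1]$, let $h_0(s)=\min\{10s,\,0.9+0.1s\}$, and let $h_1$ be the piecewise linear function through
\[
(0,0),\quad(0.01,0.1),\quad(0.1,0.2),\quad(0.2,0.9),\quad(1,1).
\]
For $t\in[0,1]$, put $h_t=(1-t)h_0+th_1$. The slopes of $h_t$ lie in $[0.1,10]$. Also $h_t(s)\ge s$, and $h_t(s)=10s$ for $s\le0.01$.

Let $\beta$ be a piecewise linear function on $[1,\infty)$ with slopes in $[0,1/2]$, with $\beta(1)=1$, and with $\beta=5/4$ on $[2,\infty)$. Let $\beta_0$ be the one that is linear on $[1,2]$. Define $g=h_t/10$ on $(0,1]$ and $g=\beta/10$ on $[1,\infty)$. Let $F_{t,\beta}$ be the distribution on $[0,\infty)$ with tail $g(1/x)$, and let $Y\sim F_{t,\beta}$. Then $p=1/8$ and $\kappa=7/6$.

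The ratio $\beta(s)/s$ is non-increasing and at most $1$. Hence $g(s)/s\le g(r)/r$ whenever $s\ge1$ and $r\le s$, which gives $g(a+b)\le g(a)+g(b)$ for $a+b\ge1$. The same inequality holds if $a+b\le1$ and $a\wedge b\le0.01$, because $g$ is $1$-Lipschitz and $g(s)=s$ for $s\le0.01$. Let $A=\{(a,b):a,b\ge0.01,\ a+b\le1\}$. By Lemma \ref{lem:two} (i), $F_{t,\beta}$ satisfies \eqref{SD} if and only if
\[
m(t,\beta):=\inf_{(a,b)\in A}\big\{\p(aY_1+bY_2>1)-g(a+b)\big\}\ge0.
\]

As $h_0$ is concave, $m(0,\beta_0)\ge0$. For $t=1$ we have $g(0.2)=0.09>2\kappa g(0.1)$, so $m(1,\beta_0)<0$ by \eqref{eq:crude}. Since $F_{t,\beta_0}=(1-t)F_{0,\beta_0}+tF_{1,\beta_0}$, the expression in braces is Lipschitz in $t$, uniformly on $A$. Thus $m(\cdot,\beta_0)$ is continuous. Put $L=1/(k+1)$ and $\delta=10^{-6}L^2/640$. Choose $t$ with $-\delta<m(t,\beta_0)<0$, and let $F=F_{t,\beta_0}$. This distribution does not satisfy \eqref{SD}.

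Given $x_1,\dots,x_k$, choose an open interval $I\subseteq(1,2)$ of length $L$ that contains no reciprocal of these points. Let $\beta=\beta_0$ outside $I$, and let $\beta$ have slope $1/2$ on the first half of $I$ and slope $0$ on the second half. Then $F_{t,\beta}$ agrees with $F$ at $x_1,\dots,x_k$ and outside $(1/2,1)$. Moreover, $\overline{F}_{t,\beta}\ge\oF$, and
\[
\int_{1/2}^1\big(\overline F_{t,\beta}(y)-\oF(y)\big)\,\mathrm dy=\frac1{10}\int_I\frac{\beta(s)-\beta_0(s)}{s^2}\,\mathrm ds\ge\frac{L^2}{640}.
\]

Let $(a,b)\in A$. In \eqref{eq:identity}, the function $g$ is evaluated only on $(0,1]$, where it has not changed and has slope at least $0.01$. On $[1/2,1]$, the integrand
\[
y\mapsto g\Big(\frac a{1-by}\Big)+g\Big(\frac b{1-ay}\Big)
\]
is therefore Lipschitz, with derivative at least $0.01\,ab\ge10^{-6}$ almost everywhere. Integration by parts shows that replacing $\beta_0$ by $\beta$ increases $\p(aY_1+bY_2>1)$ by at least $\delta$. Hence $m(t,\beta)\ge m(t,\beta_0)+\delta>0$, and $F_{t,\beta}$ satisfies \eqref{SD}.\qed

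\section{Proof of Lemma \ref{lem:jump}}\label{app:jump}

The events $\{a_iX_i>(1+\delta)x,\ \sum_{j\ne i}|a_jX_j|\le\delta x\}$, $i=1,\dots,n$, are disjoint, and each implies $\sum_ja_jX_j>x$. By independence, the $i$th event has probability $(1-o(1))\oF((1+\delta)x/a_i)$. This proves the lower bound.

For the upper bound, suppose that the sum exceeds $x$ and that no term exceeds $(1-\delta)x$. Then the largest term exceeds $x/n$, and another term exceeds $\delta x/n$. By assumption, $\oF(cx)/\oF(x)$ is bounded away from $0$ and $\infty$ for each fixed $c>0$. The probability of this event is therefore $O(\oF(x)^2)$, which is negligible compared with $\sum_i\oF((1-\delta)x/a_i)$.\qed

\end{document}
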